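\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tate}{\widehat{\mathrm{H}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cre}{cr}

\begin{document}

\title[A finite basis theorem for metanilpotent groups]
{A finite basis theorem for metanilpotent groups of coprime exponents}
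\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extension of one nilpotent group of finite exponent by another need
not have a finite basis for its laws. We prove that it does have one
whenever the two exponents are coprime. Bryant and Krasil'nikov showed
this when both groups have class at most two; our theorem allows
arbitrary classes and all primes. As a consequence, a metanilpotent group
of finite exponent is finitely based as soon as its nilpotent subgroups
have bounded class. The proof rests on a Noetherianity theorem for group
algebras of polynomial functors with values in finite nilpotent groups.
It is a noncommutative extension of the fact that tensors over a finite
field are well-quasi-ordered by restriction.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Laws of metanilpotent groups}

A {\em variety} is the class of all groups satisfying a given set of laws;
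our reference is \cite{Neumann}. A variety is {\em finitely based} if
finitely many laws define it, and a group is finitely based if the variety
that it generates is.

\begin{de}
For positive integers $c,m$, let $\fN_{c,m}$ be the variety of groups of
nilpotency class at most $c$ and exponent dividing $m$. The product
$\fN_{c,m}\fN_{d,n}$ is the variety of groups that have a normal subgroup
in $\fN_{c,m}$ with quotient in $\fN_{d,n}$.
\end{de}

Every nilpotent variety is finitely based \cite{Lyndon}, and so is the
product of a nilpotent variety by a finitely based one \cite{Higman}. So
the locally finite variety $\fN_{c,m}\fN_{d,n}$ is finitely based. The
difficulty lies with its subvarieties, which are all finitely based if and
only if they satisfy the descending chain condition.

\subsection{The finite basis theorem}

The chain condition holds for $d=1$, because groups with nilpotent
commutator subgroup are finitely based \cite{Krasilnikov}. For $d=2$ and
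coprime $m,n$ it was proved by Brady, Bryce and Cossey \cite{BBC} when
$c=1$, and by Bryant and Krasil'nikov \cite{BK} when $c=2$. These results
leave open whether coprimality suffices in higher classes. We show that it
does.

\begin{thm}[Finite basis theorem] \label{thm:Main}
Let $c,d,m,n$ be positive integers with $\gcd(m,n)=1$. Then every
subvariety of $\fN_{c,m}\fN_{d,n}$ is finitely based.
\end{thm}

Coprimality cannot be omitted.

\begin{ex}
Vaughan-Lee \cite{VL} found subvarieties of $\fN_{2,4}\fN_{2,4}$ without
a finite basis. For every odd prime $p$, Gupta and Krasilnikov found a
metanilpotent variety of exponent $p^2$ without a finite basis; see their
survey \cite{GK}, and see \cite{GaoRen} for minimal such varieties.
\end{ex}

\subsection{Consequences of the finite basis theorem}

In these examples the finite $p$-groups have unbounded class. For
metanilpotent groups of finite exponent, this turns out to be a feature of
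every counterexample.

\begin{cor} \label{cor:Main}
The following hold.
\begin{enumerate}
\item For coprime $m,n$, the variety $\fN_{c,m}\fN_{d,n}$ has at most
countably many subvarieties.
\item A metanilpotent group $\Gamma$ of finite exponent whose finite
nilpotent subgroups have bounded class is finitely based.
\end{enumerate}
\end{cor}

\begin{proof}
Item (1) is immediate. For (2), choose $c,e$ such that $\Gamma$ lies in
$\fU_0:=\fN_{c,e}\fN_{c,e}$ and its finite nilpotent subgroups have class
at most $c$. A finite $p$-group in the variety generated by $\Gamma$ is a
section of a finite product of finite subgroups of $\Gamma$, hence of a
product of their Sylow $p$-subgroups. So it has class at most $c$.

Let $\fU_1 \subseteq \fU_0$ be defined by the laws of $\Gamma$ in $c+1$
variables. It is finitely based, since the free group of rank $c+1$ in
$\fU_0$ is finite, and its finite $p$-groups have class at most $c$. Let
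$\Delta \in \fU_1$ be finite. The Fitting subgroup of
$\Delta/O_{p'}(\Delta)$ is a $p$-group. The quotient by it is nilpotent
without nontrivial normal $p$-subgroups, hence a $p'$-group. Thus
$\Delta/O_{p'}(\Delta) \in \fN_{c,m_p}\fN_{c,n_p}$, where $m_p$ and $n_p$
are the $p$-part and the $p'$-part of $e^2$. Since $\bigcap_{p \mid e}
O_{p'}(\Delta)=1$, a subvariety of $\fU_1$ is determined by its
intersections with these finitely many varieties. By
Theorem~\ref{thm:Main}, the subvarieties of $\fU_1$ satisfy the descending
chain condition. So all of them are finitely based.
\end{proof}

\subsection{Noetherianity for group algebras}

A {\em polynomial group} is a functor $H$ from tuples of finite vector
spaces to finite groups, with a central series whose factors are
polynomial functors; see Definition~\ref{de:PolGroup}. Most of our work
goes into the following theorem.

\begin{thm}[Noetherianity] \label{thm:Noeth}
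Let $k$ be an algebraically closed field of characteristic $p>0$. Let $H$
be a polynomial group whose values have order prime to $p$, defined on
vector spaces of characteristics other than $p$. Let $Q$ be an elementary
abelian $p$-group acting on $H$. Then every finitely generated module over
the group algebra $k[H]$ is Noetherian over the algebra of invariants
$k[H]^Q$.
\end{thm}

Here modules are functors too, and the case $Q=1$ is included.

\begin{ex}
Take $Q=1$, and let $H(V)$ be the additive group of $V^{\otimes d}$, for
$V$ over a prime field. By Fourier transform, $k[H(V)]$ is the ring of
$k$-valued functions on the $d$-linear forms on $V$. Submodules of $k[H]$
then correspond to classes of forms closed under restriction. So in this
case the Noetherianity of $k[H]$ is the tensor restriction theorem of
Blatter, Draisma and Rupniewski \cite{BDR} over prime fields.
\end{ex}

\subsection{Proof strategy: eliminating the top-degree part}

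Roughly speaking, a law that involves a commutator of length $r$ in the
normal subgroup gives rise to a right ideal in the group algebra of $G^r$,
where $G$ is the nilpotent quotient. Repeated variables in the commutator
force us to work over invariants of permutation groups. This is the origin
of Theorem~\ref{thm:Noeth}.

We prove that theorem by the kind of induction used by Draisma
\cite{Draisma} and, over finite fields, in \cite{BDR}: after a shift and a
localisation, a relation expresses the top-degree variables through those
of lower degree. Our elimination theorem plays the role of the embedding
theorem of \cite{BDR}. Three difficulties arise because the algebra is not
commutative.

First, a relation can be multiplied on one side only. We localise at
idempotents that become central, one layer of the central series at a
time, and find these idempotents by a Chevalley--Warning argument. Second,
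a submodule of a sum of localisations need not meet any of them. This is
handled by a leading-term argument. Third, that argument cuts vector
spaces into pieces, so that the induction cannot remove the top-degree
part one composition factor at a time. We remove all of it at once, and
control the resulting intersections of right ideals by free resolutions.

The proof gives no bound on the number of variables needed for a basis of
laws.

\subsection{Further relations to the literature}

Leading-term arguments for functors on finite vector spaces were developed
by Putman and Sam \cite{PS} and by Sam and Snowden \cite{SS} in their
proofs of the Lannes--Schwartz Artinian conjecture. Averaging over
unipotent groups in non-describing characteristic is a main tool of Nagpal
\cite{Nagpal}. The functor $\Delta_j$ in \S\ref{ssec:Trivial} is an
analogue of the derivative of an FI-module \cite{CE}.

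In \S\ref{ssec:Tensor} we use Pirashvili's description of polynomial
functors by their top cross effects \cite{Pirashvili}. Djament and Touz\'e
\cite{DT} combined this description with Noether's theorem on invariants
to prove that polynomial functors over finitely generated commutative
rings are locally Noetherian. For our rings, Noether's theorem is replaced
by Theorem~\ref{thm:Noeth} and a theorem of Carlson \cite{Carlson}.

\subsection{Organisation of this paper}

Section~\ref{sec:Groups} introduces polynomial groups and the idempotents
at which we localise. Section~\ref{sec:Tame} contains the leading-term
argument. In Section~\ref{sec:Noeth} we deduce Theorem~\ref{thm:Noeth}
from the elimination theorem, and then prove the latter.
Section~\ref{sec:Varieties} returns to laws and proves
Theorem~\ref{thm:Main}.

\section{Polynomial groups and their modules} \label{sec:Groups}

Fix an algebraically closed field $k$ of characteristic $p>0$. Characters
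are homomorphisms to $k^\times$, and we write their group law additively.
We put $[h]:=\{1,\ldots,h\}$.

\subsection{Polynomial functors}

Let $\cV$ be a finite product of categories of finite-dimensional vector
spaces over prime fields $\FF_{q_j}$, with $q_j \neq p$. The $q_j$ need
not be distinct. We call an object $V=(V_j)_j$ of $\cV$ a {\em space}, and
put $\dim V:=\sum_j \dim V_j$.

A functor $S$ from $\cV$ to finite abelian groups has {\em degree at most
$a$} if
\[ \prod_{i=1}^{a+1}(1-S(\delta_i))=0 \]
for every decomposition $V=V^0 \oplus \cdots \oplus V^{a+1}$, where
$\delta_i$ is the projection that kills $V^i$. It is {\em reduced} if
$S(0)=0$. Every $S$ is the direct sum of the constant functor $S(0)$ and a
reduced functor.

Suppose that $S$ has degree at most $a$. Then so do its subquotients, and
$V \mapsto \ker(S(U \oplus V) \to S(V))$ has degree at most $a-1$. Let
$E_0$ be the space all of whose components have dimension $a$. Decomposing
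$V$ into lines, we see that $S(V)$ is generated by the images of $S(E_0)$.
This applies to subfunctors as well, so $S$ has finitely many subfunctors.

Write $\iota_1,\ldots,\iota_h:E \to E^h$ for the inclusions and
$\iota_I:=\sum_{i \in I}\iota_i$. The following is a version of the
Chevalley--Warning theorem.

\begin{lm} \label{lm:CW}
Let $S$ be reduced of finite degree, with values in elementary abelian
$q$-groups, $q \neq p$. Given $E$, the following holds for all large $h$:
for each character $\theta$ of $S(E^h)$ there is a nonempty $I \subseteq
[h]$ such that $\theta \circ S(\iota_I)$ is trivial.
\end{lm}

\begin{proof}
Let $S$ have degree at most $a$, and identify the $q$-th roots of unity
with $\FF_q$. For $y$ in a basis of $S(E)$, put
$f_y(I):=\theta(S(\iota_I)y)$. This is a polynomial of degree at most $a$
in the indicator vector $x \in \{0,1\}^h$ of $I$, and it vanishes at $0$.
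If the $f_y$ have no other common zero, then $\prod_y(1-f_y^{q-1})$ and
$\prod_i(1-x_i)$ agree on $\{0,1\}^h$. By uniqueness of multilinear
representatives, $h \leq a(q-1)\dim S(E)$.
\end{proof}

\subsection{Polynomial groups}

\begin{de} \label{de:PolGroup}
A {\em polynomial group} is a functor $H$ from $\cV$ to finite groups,
together with subfunctors $H=H_0 \supseteq H_1 \supseteq \cdots \supseteq
H_\ell=1$ such that $[H,H_i] \subseteq H_{i+1}$. Each layer $H_i/H_{i+1}$
is required to have finite degree and to take values in elementary abelian
$q$-groups, for a prime $q \neq p$ that may depend on $i$. We say that $H$
has {\em type $(\ell,a)$} if $H/H_1$ has degree at most $a$. An action of
a group on $H$ is an action by natural automorphisms preserving each
$H_i$.
\end{de}

Throughout, $Q$ is an elementary abelian $p$-group acting on $H$, and
\[ B:=k[H], \qquad A:=B^Q. \]
Each $B(V)$ is semisimple.

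A {\em $B$-module} is a functor $M$ from $\cV$ to $k$-vector spaces in
which each $M(V)$ is a right $B(V)$-module and
$\phi_*(cb)=\phi_*(c)\phi_*(b)$ for all morphisms $\phi$. We define
$A$-modules in the same way. If $X$ is a summand of $V$, we regard $M(X)$
as a subspace of $M(V)$, and likewise for $H$ and $B$. The {\em free}
module on one generator in $U$ is
\[ P_U(V):=k[\Hom(U,V)] \otimes B(V). \]
A module is {\em finitely generated} if it is a quotient of a finite sum
of these. It is {\em Noetherian} if its submodules satisfy the ascending
chain condition.

\begin{de}
Let $\cV'$ be a second category of the same kind, and assign to each of
its factors a factor of $\cV$ over the same field. Taking direct sums
gives a functor $\Sigma:\cV' \to \cV$. A {\em substitution} is a functor
of the form $\sigma(V')=X \oplus \Sigma V'$ with $X \in \cV$ fixed. We
write $\sigma^*$ for composition with $\sigma$. A special case is the {\em
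shift} $(\Sh_X M)(V):=M(X \oplus V)$.
\end{de}

Substitutions are closed under composition, and $\sigma^*H$ is a
polynomial group of the same type as $H$.

\subsection{Idempotents}

For a character $\theta$ of a subgroup $K \subseteq H(V)$, put
$e_\theta:=|K|^{-1}\sum_{z \in K}\theta(z)^{-1}z$. This idempotent is
central if $K$ is normal and $\theta$ is invariant under conjugation. Let
\[ K(X,E):=\ker(H(X \oplus E) \to H(X)), \]
and let $\ep(X,E) \in A(X \oplus E)$ be the idempotent of its trivial
character. For $\phi:X \to E$, write $1+\phi:X \to X \oplus E$ for the map
with components $1$ and $\phi$. Since it is a section of the projection to
$X$,
\begin{equation} \label{eq:Null}
(1+\phi)_*(b)\,\ep(X,E)=b\,\ep(X,E) \qquad (b \in B(X)).
\end{equation}

\begin{lm} \label{lm:Cover}
Given $X$ and $E$, for all large $h$ we have
\[ 1 \in \sum_{\emptyset \neq I \subseteq [h]}
(1 \oplus \iota_I)_*(\ep(X,E))\, A(X \oplus E^h). \]
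\end{lm}

\begin{proof}
Let $\ep_i(X,E)$ be the idempotent of the trivial character of
$K_i(X,E):=K(X,E) \cap H_i(X \oplus E)$. We prove the statement for
$\ep_i$ and all $E$ by descending induction on $i$. We have $\ep_\ell=1$
and $\ep_0=\ep$.

The functor $E \mapsto K_i(X,E)/K_{i+1}(X,E)$ is reduced of finite degree.
Take $h$ as in Lemma~\ref{lm:CW}. Then $\ep_{i+1}(X,E^h)$ is the sum of
the $e_\theta$, where $\theta$ runs over the characters of $K_i(X,E^h)$
that are trivial on $K_{i+1}(X,E^h)$. Each $\theta$ is trivial on one of
the $Q$-stable subgroups $(1 \oplus \iota_I)_*K_i(X,E)$, and then so are
its $Q$-conjugates. Summing over $Q$-orbits, we find
\[ \ep_{i+1}(X,E^h) \in \sum_{I \neq \emptyset}
(1 \oplus \iota_I)_*(\ep_i(X,E))\,A(X \oplus E^h). \]
Now apply the induction hypothesis to $E^h$, and note that
$\iota_{I'}\iota_I=\iota_{I \times I'}$.
\end{proof}

\subsection{Torsion and twisting} \label{ssec:Twist}

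Let $H$ have type $(\ell,a)$ with $a \geq 1$.

\begin{de}
A {\em top quotient} of $H$ is a reduced $Q$-equivariant quotient $R$ of
$H/H_1$ such that the kernel of $H/H_1 \to R$ has degree at most $a-1$.
\end{de}

The reduced summand of $H/H_1$ is a top quotient. Fix any top quotient
$R$. Through the projections $U \oplus V \to V$, it is also a top quotient
of every $\Sh_U H$. Hence
\[ H'_U(V):=\ker(H(U \oplus V) \to R(V)) \]
is a polynomial group of type $(\ell,a-1)$, with an action of $Q$.

Let $R^*$ be the contravariant functor of characters of $R$. It has
finitely many subfunctors. A character $\theta \in R^*(E)$ gives a
character of $H(X \oplus E)$, hence of $K(X,E)$. Let $e(X,E,\theta)$ be
the corresponding central idempotent. Write $\theta \oplus \theta' \in
R^*(E \oplus E')$ for the sum of the pullbacks of $\theta$ and $\theta'$.
Since $K(X,E \oplus E')=K(X \oplus E,E') \rtimes K(X,E)$ and $R$ is
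reduced,
\begin{equation} \label{eq:Product}
e(X,E,\theta)\,e(X \oplus E,E',\theta')=e(X,E \oplus E',\theta \oplus
\theta').
\end{equation}
Moreover, for $\xi:X \to X'$, $\phi:E \to E'$ and $\theta \in R^*(E')$,
\begin{equation} \label{eq:Divides}
(\xi \oplus \phi)_*(e(X,E,\phi^*\theta))\, e(X',E',\theta)=e(X',E',\theta).
\end{equation}

\begin{de}
Let $Y \subseteq R^*$ be a subfunctor and $M$ a $B$-module. An element $c
\in M(X)$ is {\em $Y$-torsion} if $c\,e(X,E,\theta)=0$ for some $E$ and
some $\theta \in Y(E)$. The module is $Y$-torsion if all its elements are.
It is {\em small} if it is finitely generated and $Y$-torsion for every
nonzero $Y$.
\end{de}

By \eqref{eq:Divides}, the $Y$-torsion elements form a submodule. By
\eqref{eq:Product}, $Y$-torsion modules are closed under extensions.

Let $H_Y(V)$ be the common kernel of the characters in $Y(V)$. Then $H_Y$
is a polynomial group of type $(\ell,a)$, on which the stabiliser $Q_Y$ of
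$Y$ acts. Its image in $R$ is a top quotient, and this has smaller length
than $R$ if $Y \neq 0$.

For $\chi \in R^*(V)$, let $\tau_\chi$ be the automorphism $g \mapsto
\chi(g)g$ of $B(V)$. Let $T$ be a finite-dimensional vector space and $N
\subseteq B \otimes T$ a submodule. Define $N^Y$ as the submodule generated
by all $\tau_\chi(n)$ with $n \in N(V)$ and $\chi \in Y(V)$. Equivalently,
$N^Y$ is generated by the homogeneous components of elements of $N$ for
the grading by $H/H_Y$. So it is graded, and
\begin{equation} \label{eq:Extended}
N^Y=(N^Y \cap (k[H_Y] \otimes T)) \otimes_{k[H_Y]} B.
\end{equation}

\begin{lm} \label{lm:Twist}
Let $J \subseteq N \subseteq B \otimes T$ be submodules and let $Y,Z
\subseteq R^*$ be subfunctors.
\begin{enumerate}
\item The module $N^Y/N$ is $Y$-torsion.
\item If $N/J$ is $(Y+Z)$-torsion, in particular if it is $Z$-torsion,
then $N^Y/J^Y$ is $Z$-torsion.
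\end{enumerate}
\end{lm}

\begin{proof}
Take $n \in N(V)$ and $\chi \in Y(V)$. The diagonal $\delta:V \to V \oplus
V$ sends $g \in H(V)$ to $gz$, where $z \in K(V,V)$, projected to the
second summand, has the same image in $R(V)$ as $g$. Therefore
$\tau_\chi(n)\,e(V,V,\chi)=\delta_*(n)\,e(V,V,\chi)$ lies in $N$. This
proves (1).

For (2), suppose that $n\,e(V,E,\eta+\zeta) \in J$ with $\eta \in Y(E)$
and $\zeta \in Z(E)$. Applying $\tau_{\chi \oplus \eta}$ gives
$\tau_\chi(n)\,e(V,E,\zeta) \in J^Y$.
\end{proof}

\section{Tame elements} \label{sec:Tame}

\subsection{The statement}

For a $B$-module $M$ and $c \in M(U)$, let $D_c$ be the $\Sh_U B$-module
$V \mapsto cB(U \oplus V)$. The submodule of $M$ generated by $c$ is the
sum of the images of $D_c$ over all ways of mapping $U$ into $V$. In this
section we transfer Noetherianity from $D_c$ to that sum.

\begin{de}
The element $c$ is {\em tame} if $\sigma^*D_c$ is Noetherian over
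$\sigma^*\Sh_U A$ for every substitution $\sigma$.
\end{de}

\begin{prop} \label{prop:Tame}
The $B$-submodule generated by a tame element is Noetherian over $A$.
\end{prop}

Let $\sigma$ be a substitution and $u_0:U \to \sigma(U')$ a morphism. We
call $c':=(u_0)_*c \in (\sigma^*M)(U')$ a {\em specialisation of $c$ at
$U'$}. The surjection $(u_0,1)$ exhibits $D_{c'}(V')$ as a quotient of
$D_c(\sigma(U') \oplus \Sigma V')$, naturally in $V'$. So specialisations
of tame elements are tame.

We prove the proposition for all $\cV$ and $H$ at once. The induction is
lexicographic, first on $t:=\max_j \dim U_j$ and then on the number of $j$
attaining this maximum. If $t=0$, the submodule is $D_c$. Assume $t>0$,
choose $j$ with $\dim U_j=t$, and put $q:=q_j$.

\subsection{Separating the components}

Let $J \subseteq \Sh_U B$ be the annihilator of $c$. We may replace $M$ by
the quotient of $P_U$ by the submodule generated by the spaces $[U
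\hookrightarrow U \oplus V] \otimes J(V)$, and $c$ by the class of the
generator. This class is again tame. Now $M(V)$ is a direct sum indexed by
the maps $u:U \to V$.

The summands with $u_j$ not injective form a submodule. It is generated by
finitely many specialisations at spaces in which $U_j$ is replaced by a
proper quotient, so it is Noetherian by induction. Let $F$ be the quotient
by this submodule. Then
\[ F(V)=\bigoplus_W F_W(V), \]
where $W$ runs over the $t$-dimensional subspaces of $V_j$ and $F_W$
collects the $u$ with $u_j(U_j)=W$. A morphism $\phi$ maps $F_W$ into
$F_{\phi(W)}$ if it is injective on $W$, and to zero otherwise.

Let $N_1 \subseteq N_2 \subseteq \cdots$ be a chain of $A$-submodules of
$F$. Let $\widehat{N}$ be the $A$-submodule generated by all components of
all elements of all $N_i$. It is the sum of its parts $\widehat{N}_W$.
Regard $U_j$ as a space concentrated in the $j$-th factor. The module $V
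\mapsto F_{U_j}(U_j \oplus V)$ is generated by finitely many
specialisations at a space with $j$-th component zero, so it is
Noetherian. Every $W$ can be moved to $U_j$ by an isomorphism. Hence
$\widehat{N}$ is generated by finitely many components $c_\alpha \in
F_{W_\alpha}(X_\alpha)$ of elements $n_\alpha \in N_i(X_\alpha)$. After
discarding the beginning of the chain, all $n_\alpha$ lie in $N_1$.

Let $\Lambda$ be the set of vectors in $\FF_q^t$ whose first nonzero
coordinate is $1$, and let $i(\lambda)$ be the position of that coordinate.
Let $E$ be the space concentrated in the $j$-th factor with basis
$(f_\lambda)_{\lambda \in \Lambda}$. Given a basis $w_1,\ldots,w_t$ of
$W_\alpha$, we regard $\lambda$ as the linear form $w_i \mapsto
\lambda_i$. For $S \subseteq \Lambda$ define
\[ \psi_S:W_\alpha \to E, \quad w \mapsto \sum_{\lambda \in S}
\lambda(w)f_\lambda, \qquad
c_\alpha^S:=(1+\phi)_*(c_\alpha)\,\ep(X_\alpha,E), \]
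where $\phi:X_\alpha \to E$ extends $\psi_S$. By \eqref{eq:Null}, the
choice of $\phi$ does not matter.

\begin{lm} \label{lm:Alt}
For every basis of $W_\alpha$, the element $z_\alpha:=\sum_{S \subseteq
\Lambda}(-1)^{|S|}c_\alpha^S$ lies in $N_1$.
\end{lm}

\begin{proof}
Consider the element
\[ \sum_S (-1)^{|S|} \sum_{\phi|_{W_\alpha}=\psi_S}
(1+\phi)_*(n_\alpha)\,\ep(X_\alpha,E) \]
of $N_1$. The component $c_\alpha$ contributes $z_\alpha$ times a power of
$q$. The term coming from another component $W'$ depends only on the sign
and on $\phi|_{W'}$, by \eqref{eq:Null}. Choose $\lambda \in \Lambda$
vanishing on $W_\alpha \cap W'$, and extend it to a linear form vanishing
on $W'$. Adding $\lambda f_\lambda$ to $\phi$ matches the terms with
$\lambda \notin S$ to those with $\lambda \in S$, and does not change
$\phi|_{W'}$. So these contributions cancel.
\end{proof}

\subsection{Patterns}

Choose $h$ such that Lemma~\ref{lm:Cover} holds for $E$ and every
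$X_\alpha$, and put $b:=h|\Lambda|$.

Given $V$, choose an ordered basis of $V_j$. Order $\FF_q$ by
$0<1<\cdots<q-1$, and compare two vectors at the highest position where
they differ. The {\em truncation} of a vector is the sum of its $b$
highest nonzero terms, or the vector itself if it has fewer. The {\em
pattern} of a tuple $(w_1,\ldots,w_t)$ is the tuple
$\pi=(\pi_1,\ldots,\pi_t)$ of truncations. We order patterns
lexicographically. A pattern is {\em long} if every $\pi_i$ has $b$
nonzero terms, and {\em short} otherwise. Let $F_{\leq \pi}(V)$ be the sum
of the $F_W(V)$ for which $W$ has a basis with pattern at most $\pi$, and
define $F_{<\pi}(V)$ similarly.

\begin{lm} \label{lm:Long}
If $\pi$ is long, then $\widehat{N}(V) \cap F_{\leq \pi}(V) \subseteq
N_1(V)+F_{<\pi}(V)$.
\end{lm}

\begin{proof}
Let $W$ have a basis $w_1,\ldots,w_t$ with pattern $\pi$. The $A(V)$-module
$\widehat{N}_W(V)$ is generated by elements $x_*c_\alpha$, where
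$x:X_\alpha \to V$ maps $W_\alpha$ onto $W$. Fix such an element, and form
$z_\alpha$ for the basis of $W_\alpha$ that $x$ maps to the $w_i$.

Define $y:E^h \to V$ by sending each $\iota_\nu(f_\lambda)$ to minus one
of the terms of $\pi_{i(\lambda)}$. By the choice of $b$, we can use each
term of each $\pi_i$ at most once. Lemma~\ref{lm:Cover} gives $a_I \in
A(V)$ with
\[ x_*c_\alpha=\sum_{I \neq \emptyset}
(x,y\iota_I)_*(c_\alpha^\emptyset)\,a_I. \]
The element $\sum_I (x,y\iota_I)_*(z_\alpha)a_I$ lies in $N_1$. So it
suffices to show that $(x,y\iota_I)_*c_\alpha^S \in F_{<\pi}$ for $S \neq
\emptyset$. This element is zero or lies in the component spanned by the
vectors
\[ w_i':=w_i+\sum_{\lambda \in S}\lambda_i\, y\iota_I(f_\lambda). \]
Let $i_0:=\min_{\lambda \in S}i(\lambda)$. Then $w_i'=w_i$ for $i<i_0$,
and $w'_{i_0}$ arises from $w_{i_0}$ by deleting a nonempty set of terms
of $\pi_{i_0}$. So the pattern has decreased.
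\end{proof}

\begin{lm} \label{lm:Short}
There is an $i_1$ such that, for all $i \geq i_1$, all $V$, all ordered
bases of $V_j$ and all short $\pi$, the spaces $N_i(V) \cap F_{\leq
\pi}(V)$ and $N_{i_1}(V) \cap F_{\leq \pi}(V)$ agree modulo $F_{<\pi}(V)$.
\end{lm}

\begin{proof}
Let $\ell_1,\ldots,\ell_r$, from high to low, be the basis vectors that
occur in $\pi$. We have $r \leq tb$, so there are finitely many
possibilities for the matrix of coefficients of the $\pi_i$ on these
vectors. Fix this matrix. The other basis vectors span the summands $V^s$
in
\[ V_j=V^0 \oplus \langle \ell_1 \rangle \oplus V^1 \oplus \cdots \oplus
\langle \ell_r \rangle \oplus V^r, \]
again listed from high to low. This defines a substitution $\sigma$ in
which the $j$-th factor of $\cV$ is replaced by $r+1$ factors.

A vector $w$ has truncation smaller than $\pi_i$ if and only if, for some
$s$, it agrees with $\pi_i$ on all summands above $\langle \ell_s \rangle$
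and has a smaller coefficient on $\ell_s$. If $\pi_i$ has $b$ terms, then
$w$ has truncation $\pi_i$ if and only if $w-\pi_i$ lies in the sum of the
summands below the last term of $\pi_i$. If $\pi_i$ has fewer terms, then
$w$ has truncation $\pi_i$ if and only if $w=\pi_i$. All these conditions
are preserved by linear maps that fix the $\ell_s$ and respect the $V^s$.
So $F_{<\pi} \subseteq F_{\leq \pi}$ are submodules of $\sigma^*F$.

Since $\pi$ is short, a tuple with pattern $\pi$ has at most $t-1$ free
components in each $V^s$. There are finitely many choices for its
coefficients on the $\ell_s$, and finitely many identifications of $U_j$
with its span. So $F_{\leq \pi}/F_{<\pi}$ is generated by the images of
finitely many specialisations of $c$, at spaces whose $r+1$ new components
have dimension less than $t$ and whose other components are those of $U$.
By induction it is Noetherian. Hence the images of the $N_i \cap F_{\leq
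\pi}$ in it stabilise.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:Tame}]
Suppose that $i>i_1$ and $N_i(V) \neq N_{i_1}(V)$. Let $\pi$ be minimal
such that $F_{\leq \pi}(V)$ contains some $n \in N_i(V) \setminus
N_{i_1}(V)$. By Lemma~\ref{lm:Long} or Lemma~\ref{lm:Short}, we can
subtract an element of $N_{i_1}(V)$ from $n$ so that the result lies in
$F_{<\pi}(V)$. This contradicts minimality.
\end{proof}

\section{Noetherianity for polynomial groups} \label{sec:Noeth}

\subsection{The induction}

We prove Theorem~\ref{thm:Noeth} for all categories $\cV$ at once, by
lexicographic induction on $(|Q|,\ell,a)$, where $(\ell,a)$ is the type of
$H$. We call this the {\em outer induction}.

It suffices to show that $B$ itself is Noetherian over $A$, for all
polynomial groups of the given type. Indeed, the type is preserved by
substitutions, so the generator of every $P_U$ is then tame, and
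Proposition~\ref{prop:Tame} applies.

If $\ell=0$, then $B$ is the constant functor $k$, which is simple. If
$\ell>0$ and $a=0$, then $B$ is generated over $k[H_1]$ by the finite set
$H(0)$, and the outer induction applies to $H_1$. From now on we assume
that $\ell,a \geq 1$, and we fix a top quotient $R$.

\subsection{The elimination theorem}

\begin{thm}[Elimination theorem] \label{thm:Elim}
Every small $B$-module has a finite filtration in which each factor $M$ is
generated by an element $c \in M(U)$ such that
\[ cB(U \oplus V)=c\,k[H'_U(V)] \qquad \text{for all } V. \]
\end{thm}

We postpone the proof to \S\ref{ssec:Elim}. For such an element $c$, the
module $\sigma^*D_c$ is cyclic over $k[\sigma^*H'_U]$, and $\sigma^*H'_U$
has type $(\ell,a-1)$. By the outer induction, $c$ is tame. So
Proposition~\ref{prop:Tame} gives the following.

\begin{cor} \label{cor:Small}
Under the outer induction hypothesis, small modules are Noetherian over
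$A$. In particular, their submodules are small. \qed
\end{cor}

\subsection{Proof of Noetherianity for trivial $Q$} \label{ssec:Trivial}

Here $A=B$. A module is $\FP_n$ if it has a resolution by sums of free
modules that are finite in degrees $0,\ldots,n$. It is $\FP_\infty$ if
this holds for all $n$. We use the standard behaviour of these properties
in a short exact sequence $0 \to M' \to M \to M'' \to 0$; see
\cite[Proposition 1.4]{Bieri}. If $M$ is $\FP_{n}$, then $M''$ is
$\FP_{n}$ if and only if $M'$ is $\FP_{n-1}$. If two of the three modules
are $\FP_\infty$, then so is the third.

Let $L_j$ be a line in the $j$-th factor of $\cV$. For a submodule $N$ of
a finite sum of free modules, define the $\Sh_{L_j}B$-module
\[ (\Delta_j N)(V):=N(L_j \oplus V)\,/\,N(V)B(L_j \oplus V). \]
The denominator is $N(V) \otimes_{B(V)} B(L_j \oplus V)$. By the snake
lemma, $\Delta_j$ preserves short exact sequences of such modules. Also,
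$\Delta_j P_U$ is a finite sum of free modules, indexed by the nonzero
maps $U \to L_j$.

\begin{lm} \label{lm:Delta}
If all $\Delta_j N$ are $\FP_n$, then $N$ is $\FP_n$.
\end{lm}

\begin{proof}
Suppose that all $\Delta_j N$ are generated in spaces of dimension at most
$r$. Then $N(L_j \oplus V)$ is generated by $N(V)$ and images of $N(X)$
with $\dim X \leq r+1$. By induction on the dimension, $N$ is generated by
these finitely many finite-dimensional $N(X)$. This is the case $n=0$.

For $n>0$, take an exact sequence $0 \to N' \to P \to N \to 0$ with $P$ a
finite sum of free modules. Applying $\Delta_j$ shows that $\Delta_j N'$
is $\FP_{n-1}$. By induction so is $N'$, and hence $N$ is $\FP_n$.
\end{proof}

\begin{lm} \label{lm:SmallFP}
Small modules are $\FP_\infty$.
\end{lm}

\begin{proof}
We show by induction on $n$ that small modules over all shifts of $H$ are
$\FP_n$. For $n=0$ this is part of the definition. Assume it for $n$.

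First consider a small module of the form $B/J$. The module
\[ V \mapsto B(L_j \oplus V)/J(V)B(L_j \oplus V) \]
is small by \eqref{eq:Divides}, and it contains $\Delta_j J$. So $\Delta_j
J$ is small, hence $\FP_n$. By Lemma~\ref{lm:Delta}, $J$ is $\FP_n$, and
$B/J$ is $\FP_{n+1}$. The same holds over every shift.

Now let $M$ be any small module. The left adjoint of $\Sh_U$ is
\[ (\Ind_U D)(V)=\bigoplus_{u:U \to V} D(V) \otimes_{B(U \oplus V)} B(V),
\]
where the summand for $u$ is formed along $(u,1):U \oplus V \to V$. It is
exact by semisimplicity, and it sends the free module on $U'$ to $P_{U
\oplus U'}$. For $c \in M(U)$, the module $D_c$ is a small quotient of
$\Sh_U B$, hence $\FP_{n+1}$. So $\Ind_U D_c$ is $\FP_{n+1}$. It is also
small, since its generator is killed by the idempotents $e(U,E,\theta)$
that kill $c$. A finite sum of such modules surjects onto $M$. The kernel
is small, hence $\FP_n$. So $M$ is $\FP_{n+1}$.
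\end{proof}

The next proposition implies that $B$ is Noetherian, and so completes the
induction step for $Q=1$.

\begin{prop}
Every submodule $J \subseteq B$ is $\FP_\infty$.
\end{prop}

\begin{proof}
We use an inner induction on the length of $R$. Let $Y_1,\ldots,Y_r$ be
the nonzero subfunctors of $R^*$, where $r=0$ is allowed. The induction
hypothesis applies to each $H_{Y_i}$. By \eqref{eq:Extended}, the
submodules of $B$ of the form $N^{Y_i}$ are therefore $\FP_\infty$ and
satisfy the ascending chain condition. If there is a counterexample $J$,
we may thus choose one for which the tuple $(J^{Y_1},\ldots,J^{Y_r})$ is
maximal.

Put $I_0:=B$ and $I_i:=I_{i-1} \cap J^{Y_i}$. Consider the exact sequence
\[ 0 \to I_i \to I_{i-1} \oplus J^{Y_i} \to I_{i-1}+J^{Y_i} \to 0. \]
The last term contains $J$. Either it equals $J^{Y_i}$, or its tuple is
strictly larger than that of $J$. In both cases it is $\FP_\infty$. By
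induction on $i$, all $I_i$ are $\FP_\infty$.

In particular, $I_r/J$ is finitely generated. It is $Y_i$-torsion for all
$i$ by Lemma~\ref{lm:Twist}(1), hence small, hence $\FP_\infty$. But then
$J$ is $\FP_\infty$, a contradiction.
\end{proof}

\subsection{Proof of Noetherianity for nontrivial $Q$}

Now $Q \neq 1$, and Theorem~\ref{thm:Noeth} is known for all smaller
groups and all types. In particular, $B$ is Noetherian over itself.

A $B$-module $C$ is {\em $Q$-equivariant} if $Q$ acts on it naturally with
$s(cb)=s(c)s(b)$. For $Q' \subseteq Q$, the Tate cohomology
$\Tate^i(Q',C)$, taken objectwise, is a $B^{Q'}$-module. It is a
subquotient of a finite sum of copies of $C$, and it is annihilated by the
ideal $\Tr_{Q'}(B)$, where $\Tr_{Q'}:=\sum_{s \in Q'}s$.

\begin{lm} \label{lm:Brauer}
Let $Q' \subseteq Q$. A finitely generated $B^{Q'}$-module annihilated by
$\Tr_{Q'}(B)$ is Noetherian over $A$.
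\end{lm}

\begin{proof}
For $Z \subseteq Q'$ of order $p$, we have the natural Brauer homomorphism
$B^Z \to B^Z/\Tr_Z(B)=k[H^Z]$. The algebra $B^{Q'}$ has a basis of orbit
sums, and $\Tr_{Q'}(B)$ is spanned by the sums over the regular orbits.
Since $Q'$ is abelian, every other orbit lies in some $H^Z$. Hence
$B^{Q'}/\Tr_{Q'}(B)$ embeds in $\prod_Z k[H^Z]$.

Our module is therefore a subquotient of a finite sum of modules
$k[\Hom(U,-)] \otimes k[H^Z]$. Here $H^Z$ is a polynomial group with an
action of $Q/Z$, and $A$ acts through a surjection onto $k[H^Z]^{Q/Z}$.
The outer induction hypothesis finishes the proof.
\end{proof}

\begin{prop} \label{prop:Tate}
Let $T$ be a finite-dimensional $kQ$-module and let $J \subseteq N
\subseteq B \otimes T$ be $Q$-stable submodules. Put $C:=N/J$. Then all
$\Tate^i(Q,C)$ are Noetherian over $A$.
\end{prop}

\begin{proof}
Let $\mathcal{S}(C)$ be the set of nonzero $Y \subseteq R^*$ for which $C$
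is not $Y$-torsion. We use induction on the length of $R$ and then on
$|\mathcal{S}(C)|$. If $\mathcal{S}(C)$ is empty, then $C$ is small, and
Corollary~\ref{cor:Small} applies. Otherwise, choose a maximal $Y \in
\mathcal{S}(C)$ and consider the $Q$-equivariant map
\[ C \to C':=\bigoplus_{Y' \in Q \cdot Y} N^{Y'}/J^{Y'}. \]
Its kernel and cokernel are subquotients of modules of the form $B \otimes
T'$. By Lemma~\ref{lm:Twist}(2), $\mathcal{S}(C') \subseteq
\mathcal{S}(C)$.

The kernel is contained in $J^Y/J$, so it is $Y$-torsion. For $Y' \neq Y$
in the orbit, $C$ is $(Y+Y')$-torsion by maximality, so that
$N^{Y'}/J^{Y'}$ is $Y$-torsion by Lemma~\ref{lm:Twist}(2). Modulo these
summands, the cokernel is $N^Y/(N+J^Y)$, which is $Y$-torsion as well. So
the induction hypothesis applies to the kernel and the cokernel. By the
long exact sequences and Shapiro's lemma, it remains to treat
\[ \Tate^i(Q,C')=\Tate^i(Q_Y,D), \qquad D:=N^Y/J^Y. \]

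By \eqref{eq:Extended}, $D=\bigoplus_{y \in H/H_Y} D_1y$, where $D_1$ is a
$Q_Y$-equivariant subquotient of $k[H_Y] \otimes T$. For every $Q'
\subseteq Q_Y$, the module $\Tate^i(Q',D_1)$ is finitely generated over
$k[H_Y]^{Q'}$. For $Q' \neq Q$ this follows from the outer induction, and
for $Q'=Q$ from the induction on the length of $R$. Let $Z_{Q'}$ be the
$B^{Q'}$-submodule of $\Tate^i(Q',D)$ generated by its image. By
Lemma~\ref{lm:Brauer}, $Z_{Q'}$ is Noetherian over $A$.

The group $Q_Y$ permutes the summands $D_1y$. A coset of $H_Y(V)$ with
stabiliser $Q'$ has size prime to $p$, so it has a representative $y$
fixed by $Q'$. Then $\Tate^i(Q',D_1y)=\Tate^i(Q',D_1)y$ lies in $Z_{Q'}$.
By Shapiro's lemma again, $\Tate^i(Q_Y,D)$ is the sum of the
corestrictions of the finitely many $Z_{Q'}$. Corestriction is $A$-linear,
so we are done.
\end{proof}

To complete the induction step, let $N_1 \subseteq N_2 \subseteq \cdots$
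be $A$-submodules of $B$. The map $b \mapsto \sum_{s \in Q}s(b) \otimes s$
embeds $B$ as an $A$-module in $(B \otimes kQ)^Q$, and we identify the
$N_i$ with their images. The $Q$-stable $B$-submodules $N_iB$ stabilise,
say at $C$. For large $i$ we have $\Tr_Q(C) \subseteq N_i \subseteq C^Q$,
because $\Tr_Q(nb)=n\Tr_Q(b)$ for $n \in N_i$. By
Proposition~\ref{prop:Tate}, $C^Q/\Tr_Q(C)=\Tate^0(Q,C)$ is Noetherian. So
the chain stabilises. This proves Theorem~\ref{thm:Noeth}, given the
elimination theorem.

\subsection{Proof of the elimination theorem} \label{ssec:Elim}

Let $E_0$ be the space with all components of dimension $a$. Put
\[ K^0(U,E):=K(U,E) \cap H'_U(E), \qquad
K^i(U,E):=K(U,E) \cap H_i(U \oplus E) \quad (1 \leq i \leq \ell), \]
and let $\ep^i(U,E)$ be the idempotent of the trivial character of
$K^i(U,E)$. The quotient $K^i/K^{i+1}$ is central in $H(U \oplus
E)/K^{i+1}$, and it is reduced of finite degree as a functor of $E$. Call
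$c \in M(U)$ {\em $i$-good} if
\[ c\,\ep^i(U,E_0)\,B(U \oplus E_0)=c\,\ep^i(U,E_0)\,k[H'_U(E_0)]. \]
This property passes to quotients of $M$. The theorem follows by applying
the next three lemmas in turn, each time refining the filtration so that
its factors have a single generator.

\begin{lm}
A small module generated by $c \in M(U)$ has a finite filtration whose
factors are generated by finitely many $0$-good elements.
\end{lm}

\begin{proof}
Let $M_r$ be generated by the elements
\[ c\,e(U,E_0^r,\theta_1 \oplus \cdots \oplus \theta_r), \qquad
\theta_1,\ldots,\theta_r \in R^*(E_0) \setminus \{0\}. \]
Then $M=M_0 \supseteq M_1 \supseteq \cdots$ by \eqref{eq:Product}.

We claim that $M_r=0$ for large $r$. Let $\theta \in R^*(E_0)$ be nonzero.
The element $c$ is torsion for the subfunctor generated by $\theta$. So
$c\,e(U,E,\eta)=0$ for some $\eta=\sum_{\nu=1}^{r_\theta}\phi_\nu^*\theta$
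with $\phi_\nu:E \to E_0$. If $\theta$ occurs at least $r_\theta$ times
among the $\theta_i$, then $\eta$ is a pullback of $\theta_1 \oplus \cdots
\oplus \theta_r$, and the corresponding generator vanishes by
\eqref{eq:Divides}. As $R^*(E_0)$ is finite, the claim follows.

Let $c'$ be one of the generators of $M_r$ and put $U':=U \oplus E_0^r$.
Since $K(U',E_0)/K^0(U',E_0) \cong R(E_0)$, we have
$\ep^0(U',E_0)=\sum_{\theta \in R^*(E_0)}e(U',E_0,\theta)$. By
\eqref{eq:Product}, it follows that $c'\ep^0(U',E_0) \equiv c'\ep(U',E_0)$
modulo $M_{r+1}$. The group $K(U',E_0)$ fixes this element, and its
complement $H(U')$ lies in $H'_{U'}(E_0)$. So $c'$ is $0$-good modulo
$M_{r+1}$.
\end{proof}

\begin{lm}
Let $0 \leq i<\ell$. A module generated by an $i$-good element $c \in
M(U)$ has a finite filtration whose factors are generated by finitely many
$(i+1)$-good elements.
\end{lm}

\begin{proof}
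Consider a character $\theta$ of $K^i(U,E_0^r)$ that is trivial on
$K^{i+1}(U,E_0^r)$. Its idempotent $e_\theta$ is central. Call $\theta$
{\em irredundant} if there are no $s \leq r$ and $\nu:E_0 \to E_0^{s-1}$
such that $\theta$ is trivial on
\[ (1 \oplus (\iota_s+\nu))_*K^i(U,E_0). \]
Let $M_r$ be generated by the $ce_\theta$ with $\theta$ irredundant. Then
$M=M_0 \supseteq M_1 \supseteq \cdots$, since restricting an irredundant
character to $E_0^{r-1}$ gives an irredundant one. Every $\iota_I$ with $I
\neq \emptyset$ has the form $\iota_s+\nu$, so $M_r=0$ for large $r$ by
Lemma~\ref{lm:CW}.

Fix an irredundant $\theta$ and work modulo $M_{r+1}$. Put $U':=U \oplus
E_0^r$, $c':=ce_\theta$ and $H':=H'_{U'}(E_0)$. The group
$K^{i+1}(U,E_0^{r+1})$ is the semidirect product of $K^{i+1}(U',E_0)$ and
$K^{i+1}(U,E_0^r)$. Hence
\[ c'\ep^{i+1}(U',E_0)=\sum_{\theta'} ce_{\theta'}, \]
where $\theta'$ runs over the extensions of $\theta$ to $K^i(U,E_0^{r+1})$
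that are trivial on $K^{i+1}(U,E_0^{r+1})$. The idempotents $e_{\theta'}$
are central and orthogonal, and they lie in $k[H']$ because
$K^i(U,E_0^{r+1}) \subseteq H'$. So each $ce_{\theta'}$ lies in
$c'\ep^{i+1}(U',E_0)k[H']$, and it suffices to prove that
\begin{equation} \label{eq:Goal}
ce_{\theta'}B(U' \oplus E_0) \subseteq ce_{\theta'}k[H'].
\end{equation}

If $\theta'$ is irredundant, then $ce_{\theta'} \in M_{r+1}$ and there is
nothing to prove. Otherwise, since $\theta$ is irredundant, there is a
$\nu:E_0 \to E_0^r$ such that $\theta'$ is trivial on $\psi_*K^i(U,E_0)$,
where
\[ \psi:=1 \oplus (\iota_{r+1}+\nu):U \oplus E_0 \to U' \oplus E_0. \]
Then $e_{\theta'}=\psi_*(\ep^i(U,E_0))e_{\theta'}$ and $\psi_*c=c$. The
composition of $\psi$ with the projection to the last summand $E_0$ is the
projection $U \oplus E_0 \to E_0$. So $\psi_*H'_U(E_0) \subseteq H'$ and
$H(U' \oplus E_0)=\psi_*(H(U \oplus E_0))H'$. For $g \in H(U \oplus E_0)$,
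the $i$-goodness of $c$ and the centrality of $e_{\theta'}$ give
\[ ce_{\theta'}\psi_*(g)=\psi_*(c\,\ep^i(U,E_0)\,g)\,e_{\theta'}
\in \psi_*\bigl(c\,\ep^i(U,E_0)\,k[H'_U(E_0)]\bigr)e_{\theta'}
\subseteq ce_{\theta'}k[H']. \]
This proves \eqref{eq:Goal}.
\end{proof}

\begin{lm}
If $c \in M(U)$ is $\ell$-good, then $cB(U \oplus V)=c\,k[H'_U(V)]$ for
all $V$.
\end{lm}

\begin{proof}
We have $\ep^\ell=1$. So $cg \in c\,k[H'_U(V)]$ for every $g \in (1 \oplus
\phi)_*H(U \oplus E_0)$ and every $\phi:E_0 \to V$. As $H'_U(V)$ is
normal, $c\,k[H'_U(V)]$ is stable under right multiplication by these $g$.
Their images generate $R(V)$, so together with $H'_U(V)$ they generate
$H(U \oplus V)$.
\end{proof}

\section{Varieties of groups} \label{sec:Varieties}

Fix $c,d,m,n$ as in Theorem~\ref{thm:Main}. Let $\cV$ have one factor over
$\FF_q$ for each prime $q$ dividing $n$.

\subsection{A polynomial group for $\fN_{d,n}$}

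Relatively free groups are not functors of vector spaces, so we need a
substitute.

\begin{lm} \label{lm:G}
There is a polynomial group $G$ on $\cV$, with values in $\fN_{d,n}$, such
that every finite group in $\fN_{d,n}$ is a quotient of some $G(V)$.
\end{lm}

\begin{proof}
Taking direct products, we may assume that $n=q^e$. Let $F_s$ be the free
group of $\fN_{d,n}$ on $x_1,\ldots,x_s$. Define $\rho:\FF_q^s \to F_s$ by
$\rho(a):=x_1^{a_1}\cdots x_s^{a_s}$, with $a_i \in \{0,\ldots,q-1\}$. Let
$G(V)$ be the subgroup of
\[ \prod_{s \geq 0}\ \prod_{\lambda \in \Hom(V,\FF_q^s)} F_s \]
generated by the elements $[v]:=(\rho(\lambda v))_{s,\lambda}$ with $v \in
V$. It is finitely generated and lies in $\fN_{d,n}$, so it is finite. It
is a functor, with $\phi_*[v]=[\phi v]$. The coordinate $\lambda=1$ maps
$G(\FF_q^s)$ onto $F_s$.

Put $D:=dq^{e-1}$, and let $\mathfrak{a}$ be the augmentation ideal of
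$\FF_q[F_s]$. By Jennings' theorem \cite[Theorems 11.2 and 12.9]{DDMS},
the kernel of $F_s \to (\FF_q[F_s]/\mathfrak{a}^{D+1})^\times$ is
$\prod_{iq^j>D}\gamma_i(F_s)^{q^j}$, which is trivial.

Let $V=V^0 \oplus \cdots \oplus V^{D+1}$, and write $\delta_I$ for the
projection that kills the $V^i$ with $i \in I \subseteq [D+1]$. Consider
the functions of $I$ with values in $\FF_q[F_s]/\mathfrak{a}^{D+1}$ that
are sums of terms $f(I)w$, where $w \in \mathfrak{a}^j$ and $f$ is a
polynomial of degree at most $j$ in the indicator vector of $I$. They form
a ring. Since $x^a=\sum_{j<q}\binom{a}{j}(x-1)^j$, this ring contains $I
\mapsto \rho(\lambda\delta_Iv)$. So it contains each coordinate of $I
\mapsto (\delta_I)_*g$, for every $g \in G(V)$. These coordinates
therefore have degree at most $D$, and their alternating sums over all $I$
vanish. In particular, if $(\delta_i)_*g=1$ for all $i \in [D+1]$, then
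$g=1$.

Refine the lower central series of $G$ by $q$-th powers to a central
series $(G_i)$ of verbal subgroups with elementary abelian factors. Given
$g \in G_i(V)$, apply $g \mapsto g\cdot((\delta_r)_*g)^{-1}$ for
$r=1,\ldots,D+1$ in turn. The result is killed by every $\delta_r$, hence
trivial. Its image in $G_i/G_{i+1}$ is $\prod_r(1-(\delta_r)_*)g$. So
every layer has degree at most $D$.
\end{proof}

\subsection{Tensor powers of free modules} \label{ssec:Tensor}

Fix a prime $p$ dividing $m$ and let $k$ be the algebraic closure of
$\FF_p$. Let $\cW$ be the following category. Its objects are the pairs
$(V,a)$ with $V \in \cV$ and $a \geq 0$. Write $M(V,a)$ for the free left
$\FF_p[G(V)]$-module with basis $t_1,\ldots,t_a$. A morphism $(V,a) \to
(V',a')$ is a morphism $\phi:V \to V'$ together with a $\phi_*$-semilinear
map $M(V,a) \to M(V',a')$.

\begin{prop} \label{prop:Tensor}
For every $r$, the subfunctors of the functor $M^{\otimes r}$ on $\cW$
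satisfy the ascending chain condition. Here the tensor product is over
$\FF_p$.
\end{prop}

We extend scalars and work with functors $T$ from $\cW$ to $k$-vector
spaces. Let $\partial_i$ be the endomorphism of $(V,s)$ that kills $t_i$
and fixes the other basis vectors. The $s$-th {\em cross effect} is
\[ (\cre_sT)(V):=\prod_{i=1}^s(1-T(\partial_i))\,T(V,s). \]
It is exact in $T$. We say that $T$ has {\em degree at most $s$} if
$\cre_{s'}T=0$ for all $s'>s$. The functor $k \otimes M^{\otimes r}$ has
degree at most $r$ and is generated by $t_1 \otimes \cdots \otimes t_r$.
So it suffices to prove, by induction on $s$, that
\begin{equation} \label{eq:Claim}
\text{finitely generated functors of degree at most $s$ are Noetherian.}
\end{equation}
The case $s=-1$ is trivial. Assume \eqref{eq:Claim} for $s-1$. Put
$H:=G^s$ and $B:=k[H]$, with the permutation action of the symmetric group
$\fS_s$.

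We recall the standard structure of functors of degree at most $s$; see
\cite{Pirashvili} and \cite[\S1]{DT}. For such a $T$ and $m_1,\ldots,m_s
\in M(V,a)$, the morphism $t_i \mapsto m_i$ induces a map $(\cre_sT)(V)
\to T(V,a)$ that is additive in each $m_i$. In particular, the morphisms
$t_i \mapsto g_it_i$ make $C:=\cre_sT$ an $\fS_s$-equivariant $B$-module.
We also obtain a natural map
\[ L(C):=C[M]_{\fS_s} \to T, \qquad \text{where }
C[M]:=C \otimes_{\FF_p[H]} M^{\otimes s}, \]
which is an isomorphism on $\cre_s$. If $C$ is finitely generated, then so
is $L(C)$.

If $T$ is finitely generated, then so is $C$. Indeed, $C(V)$ is spanned by
the projections of the images of the generators under morphisms to
$(V,s)$. Such a morphism is given by a matrix over $\FF_p[G(V)]$, and the
projection is additive in each of its $s$ columns. So we may take each
column to be a group element times a unit vector. Up to the action of
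$H(V)$ and morphisms in $\cV$, this leaves finitely many elements.

Below we use the decomposition
\[ C[M](V,a)=\bigoplus_{w:[s] \to [a]} C(V) \otimes t_w, \qquad
t_w:=t_{w(1)} \otimes \cdots \otimes t_{w(s)}. \]

\begin{lm} \label{lm:TateFunctor}
Let $C$ be a finitely generated $\fS_s$-equivariant $B$-module. Then all
functors $\Tate^i(\fS_s,C[M])$ on $\cW$ are Noetherian.
\end{lm}

\begin{proof}
First let $Q \subseteq \fS_s$ be an elementary abelian $p$-subgroup, and
let $C$ be merely $Q$-equivariant. We show by induction on $|Q|$ that
$\Theta_Q:=\Tate^i(Q,C[M])$ is Noetherian. Since $Q$ freely permutes the
summands of $\cre_s(C[M])$, the functor $\Theta_Q$ has degree at most
$s-1$. So we need only show that it is finitely generated, and we may do
so modulo the corestrictions of the $\Theta_{Q'}$ with $Q' \subsetneq Q$.

By Shapiro's lemma, the quotient is spanned by the summands $\Tate^i(Q,C)
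\otimes t_w$ with $w$ constant on the orbits of $Q$. These are all images
of the summand for a single $w_0$ that takes distinct values on distinct
orbits. By Theorem~\ref{thm:Noeth}, $\Tate^i(Q,C)$ is finitely generated
over $B^Q$. The algebra $B^Q$ is spanned by $H^Q$ and by relative traces
from proper subgroups. Multiplication by such a trace lands in the image
of a corestriction. An element of $H^Q$ is a tuple
$(g_{w_0(1)},\ldots,g_{w_0(s)})$, and its action on the summand for $w_0$
is induced by the morphism $t_l \mapsto g_lt_l$ of $\cW$. So $\Theta_Q$ is
finitely generated.

Carlson's theorem \cite{Carlson} says that the trivial module of a finite
group over $k$ is a direct summand of a finite-dimensional module with a
filtration whose factors are induced from elementary abelian
$p$-subgroups. Apply this to $\fS_s$ and tensor with $C[M]$. A factor
induced from a $kQ$-module $X$ contributes $\Tate^i(Q,(X \otimes C)[M])$,
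which is Noetherian by the above. The long exact sequences finish the
proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Tensor}]
Write $T_{<}$ for the largest subfunctor of $T$ of degree at most $s-1$.
We first show that $T_<$ is Noetherian whenever $T$ is finitely generated
of degree at most $s$. Put $C:=\cre_sT$.

The functor $C[M]$ has no nonzero subfunctor of lower degree. Indeed, the
diagonal $M \to M^s$, followed by the projection to the summand of
$C[M^s]$ in which the $i$-th tensor factor lies in the $i$-th copy of $M$,
is injective; and it is zero on any subfunctor of lower degree. Hence
$L(C)_<$ lies in the kernel of the norm map $L(C) \to C[M]$. This kernel
is $\Tate^{-1}(\fS_s,C[M])$, which is Noetherian by
Lemma~\ref{lm:TateFunctor}.

Let $T'$ be the image of $L(C)$ in $T$. As $L(C) \to T$ is an isomorphism
on $\cre_s$, the preimage of $T_< \cap T'$ lies in $L(C)_<$. Also, $T/T'$
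is finitely generated of degree at most $s-1$, hence Noetherian. So $T_<$
is Noetherian.

Now let $N \subseteq T$ be any subfunctor. By Theorem~\ref{thm:Noeth},
$\cre_sN$ is finitely generated. So the image $N'$ of $L(\cre_sN)$ in $N$
is finitely generated. Finally, $N/N'$ is a subfunctor of $(T/N')_<$,
hence finitely generated. This proves \eqref{eq:Claim}.
\end{proof}

\subsection{Proof of the finite basis theorem}

Let $\Phi(V,a)$ be the free group of $\fN_{c,m}$ on the set $G(V) \times
[a]$. The group $G(V)$ permutes the generators by left multiplication. Put
\[ \Gamma(V,a):=\Phi(V,a) \rtimes G(V). \]
By the Schur--Zassenhaus theorem, a finite group in $\fN_{c,m}\fN_{d,n}$
is a semidirect product of a group in $\fN_{c,m}$ by a group in
$\fN_{d,n}$. By Lemma~\ref{lm:G}, it is then a quotient of some
$\Gamma(V,a)$. So a subvariety $\fU$ of $\fN_{c,m}\fN_{d,n}$ is determined
by the verbal subgroups $\fU(\Gamma(V,a))$.

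Let $\fU_1 \supseteq \fU_2 \supseteq \cdots$ be a chain of subvarieties.
We show that the ascending chains $\fU_i(\Gamma(V,a))$ stabilise at an
index that does not depend on $(V,a)$. Their images in $G(V)$ do so,
because the nilpotent varieties $\fU_i \cap \fN_{d,n}$ stabilise
\cite{Lyndon}. It remains to treat their intersections with
$\Phi=\Phi(V,a)$.

Write $m=p_1\cdots p_e$ as a product of primes. For $r \leq c$, filter the
abelian group $\Lambda_r:=\gamma_r(\Phi)/\gamma_{r+1}(\Phi)$ by the
subgroups $p_1\cdots p_l\Lambda_r$. This gives a series of $\Phi$ by
verbal subgroups, of length independent of $(V,a)$. Consider one of its
factors, and put $p:=p_l$. We have $\Phi/\gamma_2(\Phi)\Phi^p=M(V,a)$, and
there is a surjection
\[ M(V,a)^{\otimes r} \to
p_1\cdots p_{l-1}\Lambda_r\,/\,p_1\cdots p_l\Lambda_r, \qquad
x_1 \otimes \cdots \otimes x_r \mapsto
[x_1,\ldots,x_r]^{p_1\cdots p_{l-1}}. \]
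It is natural for homomorphisms between the groups $\Phi$.

Every morphism $(V,a) \to (V',a')$ of $\cW$ is induced by a homomorphism
$\Gamma(V,a) \to \Gamma(V',a')$ that maps $\Phi(V,a)$ into $\Phi(V',a')$:
lift the images of the $t_i$ to $\Phi(V',a')$ and extend equivariantly.
Homomorphisms preserve verbal subgroups. Therefore the subgroups that
$\fU_i(\Gamma(V,a))$ induces in our factor pull back to a subfunctor of
$M^{\otimes r}$. By Proposition~\ref{prop:Tensor}, these subfunctors
stabilise.

There are finitely many factors, and two nested subgroups that induce the
same subgroup in each factor of a finite series are equal. Hence the
$\fU_i$ stabilise. Since $\fN_{c,m}\fN_{d,n}$ is finitely based
\cite{Higman}, so is each of its subvarieties. This proves
Theorem~\ref{thm:Main}. \qed

\end{document}
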